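# The order of principal congruences of an unbounded lattice

Claude

*Autonomous unpublished manuscript*

## Summary

G. Grätzer asked whether every directed order with zero is the order of principal congruences of a lattice. We show that the answer is no, with counterexamples of the least possible size, $\aleph_1$. They violate a new necessary condition, which we prove to be sufficient for join-semilattices with zero that have no infinite bounded chain. The main tool is a representation theorem extending those of Grätzer and Czédli.

## 1. Background

Let $\operatorname{Princ}L$ be the order (partially ordered set) of principal congruences of a lattice $L$, and let $\operatorname{Con_c}L$ be the join-semilattice of compact congruences. We call an order *representable* if it is isomorphic to some $\operatorname{Princ}L$. Such an order is directed and has a zero.

Grätzer [4], [5, Theorem 1] represented every bounded order by a bounded lattice. Problem 1 of [5] asks whether every directed order with zero is representable. Czédli [1] proved this for orders with a cofinal chain, and hence for all countable ones. Further examples come from relatively complemented lattices with zero, whose compact congruences are all principal. These represent every distributive join-semilattice with zero of size at most $\aleph_1$ [8].

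Problems 2 and 4 of [5] concern the position of $\operatorname{Princ}L$ in $\operatorname{Con_c}L$. Grätzer [6] settled the finite case with a join-irreducible unit; see also Grätzer and Lakser [7] and Czédli [2].

## 2. Principal congruences

We use three facts about a lattice $L$.

**(a)** The least congruence collapsing a finite nonempty set $F$ is principal. It is $\operatorname{con}(\bigwedge F,\bigvee F)$.

**(b)** Fix $o\in L$, and let $C_o$ consist of the congruences in (a) with $o\in F$. Then $C_o$ is cofinal in $\operatorname{Princ}L$. It is closed under the binary join of $\operatorname{Con}L$, because two sets containing $o$ are both collapsed exactly when their union is. So its joins in $\operatorname{Con}L$ are also joins in $\operatorname{Princ}L$.

**(c)** Let $x<y$ and $\operatorname{con}(x,y)\le\alpha_1\vee\dots\vee\alpha_n$ in $\operatorname{Con}L$. By the usual description of joins of lattice congruences, there is a chain $x=z_0<\dots<z_k=y$ with each $\operatorname{con}(z_i,z_{i+1})$ below some $\alpha_m$. These $k$ congruences have join $\operatorname{con}(x,y)$.

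Elements $a,b$ of an order $P$ have a *distributive join* if $a\vee b$ exists and every $p\le a\vee b$ is the join of finitely many elements, each below $a$ or below $b$. A *spine* of $P$ is a cofinal subset $C$ any two of whose elements have a distributive join in $P$ that belongs to $C$. A cofinal chain is a spine.

## 3. Theorem 1

**Theorem 1.** *Every representable order has a spine. The lattice of finite-dimensional subspaces of an $\aleph_1$-dimensional vector space over the two-element field has no spine. So it is a directed order with zero, of size $\aleph_1$, that is not representable.*

By [1], no smaller counterexample exists. Moreover, Czédli's hypothesis is optimal in the following sense.

**Corollary 1.** *Every directed order without a cofinal chain is a cofinal subset of a directed order with zero that is not representable.*

## 4. Theorem 2

For an order $J$, let $S(J)$ be the join-semilattice of finitely generated down-sets of $J$, with zero $\varnothing$. We identify $j\in J$ with ${\downarrow}j$.

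**Theorem 2.** *Let $G\subseteq J\subseteq P\subseteq S(J)$. Assume the following, with joins formed in $S(J)$.*

**(A)** *$\bigvee H\in P$ for every finite, possibly empty, $H\subseteq G$.*

**(B)** *Every nonzero $p\in P$ can be written as $j_1\vee\dots\vee j_n$, with $j_m\in J$ and $j_m\le g_m\in G$, so that*
$$j_k\vee j_{k+1}\vee\dots\vee j_l\vee\bigvee H\in P$$
*whenever $1\le k\le l\le n$ and $H\subseteq\{g_1,\dots,g_n\}$.*

*Then there are a lattice $K$ with finite intervals and an isomorphism $S(J)\to\operatorname{Con_c}K$ that maps $P$ onto $\operatorname{Princ}K$. For finite $P$, the lattice $K$ is finite.*

**Corollary 2.** *Let $G$ be any cofinal subset of an order $J$. The down-sets of $J$ that are principal or generated by a finite subset of $G$ form a representable order.*

When $G$ is a chain, this order is $J$ with a zero added, and we obtain Czédli's theorem.

The next corollary answers Problems 2 and 4 of [5] in a case that includes the one treated in [6].

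**Corollary 3.** *Let $S$ be a distributive join-semilattice with zero satisfying the descending chain condition. Let $P\subseteq S$ contain $0$ and join-generate $S$. Assume that every join-irreducible element is below a join-irreducible element $g$ with $g\vee P\subseteq P$. Then the following are equivalent.*

1. *For some lattice $K$, an isomorphism $S\to\operatorname{Con_c}K$ maps $P$ onto $\operatorname{Princ}K$.*
2. *Every nonzero $p\in P$ is a join $j_1\vee\dots\vee j_n$ of join-irreducible elements with $j_k\vee\dots\vee j_l\in P$ for all $k\le l$.*

## 5. Theorem 3

We now state a converse of Theorem 1, valid in all cardinalities.

**Theorem 3.** *Let $P$ be an order with zero such that either*

1. *$P$ is a join-semilattice with no infinite bounded chain, or*
2. *no two incomparable elements of $P$ have a distributive join.*

*Then $P$ is representable if and only if it has a spine.*

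Neither assumption in (1) can be omitted; see Section 14.

## 6. Theorem 4

Problem 1 of [5] cannot be repaired by adding first-order conditions, even infinitary ones. Recall that $\mathcal L_{\infty\lambda}$ allows conjunctions of arbitrary sets of formulas and quantification over fewer than $\lambda$ variables at a time.

**Theorem 4.** *For every infinite cardinal $\lambda$, there are two directed orders with zero that satisfy the same $\mathcal L_{\infty\lambda}$-sentences, exactly one of which is representable.*

Wehrung [9] proves results of this type for other representation problems.

## 7. Problems

We do not obtain a characterization of all representable orders. Two natural next cases remain.

**Problem 1.** Characterize the representable orders whose principal ideals are finite.

**Problem 2.** Characterize the representable lattices with the descending chain condition.

## 8. Proof of Theorems 1 and 4: The order $Q^*$

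*Proof of Theorem 1.* By (b) and (c), $C_o$ is a spine of $\operatorname{Princ}L$.

Let $A,B$ be incomparable finite-dimensional subspaces, and take $a\in A\setminus B$ and $b\in B\setminus A$. The span of $a+b$ is an atom below $A+B$, but below neither $A$ nor $B$. So the join of $A$ and $B$ is not distributive, and a spine would have to be a chain. A chain of finite-dimensional subspaces is countable, so it cannot be cofinal. ∎

Let $Q$ be a directed order with no unit. Order $Q\times\{0,1\}$ by letting $(q,i)<(r,k)$ iff $q<r$, and add a zero. The resulting order $Q^*$ is directed, and $Q\times\{0\}$ is a cofinal copy of $Q$.

If $(r,k)$ is an upper bound of two incomparable elements, then so is $(r,1-k)$. Hence incomparable elements have no join, and every spine is a chain. A cofinal chain of $Q^*$ projects to one of $Q$. This proves Corollary 1.

*Proof of Theorem 4.* We may assume that $\lambda$ is regular. For a set $X$, let $Q_X$ be the order of its subsets of size less than $\lambda$.

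The proper initial segments of $\lambda$ form a cofinal chain in $Q_\lambda$. So $Q_\lambda^*$ is representable, by [1] or Corollary 2. The union of a chain of sets of size less than $\lambda$ has size at most $\lambda$. So $Q_{\lambda^+}$ has no cofinal chain, and $Q_{\lambda^+}^*$ is not representable.

Every bijection between $A\in Q_\lambda$ and $B\in Q_{\lambda^+}$ induces a partial isomorphism
$$\{0\}\cup(\mathcal P(A)\times\{0,1\})\longrightarrow\{0\}\cup(\mathcal P(B)\times\{0,1\}).$$
By regularity, it extends to another such map whose domain, or range, contains any prescribed set of fewer than $\lambda$ elements. By the usual back-and-forth induction, these maps preserve all $\mathcal L_{\infty\lambda}$-formulas. ∎

## 9. Proof of Theorem 2: The order $E$

As in [4] and [1], we provide edges colored by $J$ and force the required comparabilities between their congruences. The use of colored chains comes from [6]. We present $K$ by ordered generators and join-covers, a standard method for finite lattices [3, Chapter II].

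**Tracks.** We may assume that $J\ne\varnothing$. For every nonzero $p\in P$, choose a sequence $(j_1,g_1),\dots,(j_n,g_n)$ as in (B). Also take all one-term sequences $(j,g)$ with $j\in J$ and $j\le g\in G$. These satisfy the condition in (B) as well, and by (B) every $j\in J$ occurs in one of them.

For each sequence, form a chain with one *position* for each term. We call this chain a *main track*, and write $(j_x,g_x)$ for the term at position $x$. For each position $x$ on a main track, add a new position $x'$, its *satellite*, with $(j_{x'},g_{x'})=(j_x,g_x)$. Each satellite forms a track by itself. Positions on different tracks are incomparable.

**Links.** The following unordered pairs of positions are *linked*:

- a position $x$ on a main track and its satellite $x'$;
- distinct satellites $y,z$ such that $j_y$ and $j_z$ are comparable, $j_y\le g_z$, and $j_z\le g_y$.

There is no link within a track, and there is at most one between any two tracks.

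For a position $x$ on the track $T$, put
$$W(x)=T\cup\{z: z\ge y\text{ for some }y\text{ linked to a member of }T\}.$$
This is an up-set of positions, and it depends only on $T$.

**Elements.** For every position $x$, take three *basic* elements $v_x,s_x,e_x$, of *colors* $g_x,g_x,j_x$, respectively. Their order is generated by
$$v_x<v_y,\quad s_x<s_y,\quad e_x<e_y\qquad(x<y),$$
$$s_x<e_x,\qquad\qquad v_z<s_x\quad(z\notin W(x)).$$
Thus $v_z<s_x$ iff $v_z<e_x$ iff $z\notin W(x)$.

The following pairs are *twins*:

- $\{s_x,v_x\}$, for every $x$;
- $\{s_x,s_y\}$, for $x,y$ on different tracks with $g_x=g_y$;
- $\{e_x,v_x\}$, for a satellite $x$ with $j_x=g_x$.

Twins are incomparable and have the same color. For each twin pair $\{a,b\}$, add a maximal element $w_{ab}$ of that color, lying above exactly the elements strictly below $a$ or strictly below $b$.

Let $E$ be the resulting order, and let $\operatorname{col}\colon E\to J$ be the coloring. Let $V$ be the set of all $v_x$. We say that $v_x,s_x,e_x$ *involve* $x$, and that $w_{ab}$ involves the positions of $a$ and $b$.

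## 10. Proof of Theorem 2: The lattice $K$

Consider the following rules, each with two premises and one conclusion.

**(R1)** $s_x$ and $v_x$ yield $e_x$.

**(R2)** $s_x$ and $e_y$ yield $e_x$, if $x,y$ are linked and $j_x\le j_y$.

**(R3)** For twins $a,b$, any two of $a,b,w_{ab}$ yield the third.

In each rule, the color of the conclusion is below the colors of both premises.

Write $\overline X$ for the closure of $X\subseteq E$ under the rules. Let $K$ consist of the down-sets $X=\overline X$ whose symmetric difference with $V$ is finite, ordered by inclusion. Note that $V\in K$.

**Lemma 1.** *If a down-set $X$ differs finitely from $V$, then $\overline X\in K$.*

*Proof.* We show that ${\downarrow}c\subseteq\overline X$ for $c\in\overline X$, by induction on the derivation of $c$. In (R3), everything strictly below the conclusion is below a premise.

In (R1) and (R2), an element strictly below $e_x$ is either below $s_x$ or of the form $e_z$ with $z<x$. In the latter case, $s_z<s_x$ and $v_z$ is below the second premise. This is clear for (R1). For (R2), $x$ must be on a main track, so $y=x'$ and $z\notin W(y)$. Thus $e_z\in\overline X$ by (R1).

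Finally, let $I$ be the finite set of positions involved in $X\setminus V$. Only finitely many elements involve no position outside $I$. Together with $V$, they form a set that contains $X$ and is closed under the rules. So $\overline X\setminus V$ is finite. ∎

Hence $K$ is a lattice, with $X\wedge Y=X\cap Y$ and $X\vee Y=\overline{X\cup Y}$. Its intervals are finite, and it is finite if $P$ is.

For $u\in S(J)$, let $X\equiv Y\pmod{\Theta_u}$ mean that $X$ and $Y$ have the same elements of color $\not\le u$. This equivalence respects meets. It respects joins because an element of color $\not\le u$ can be derived only from such elements. So $\Theta_u$ is a congruence.

We need some explicit members of $K$. Call a down-set $B$ of basic elements *good* if it differs finitely from $V$ and is closed under (R1) and (R2). The closure condition is automatic if $s_z\in B$ implies $e_z\in B$. For good $B$,
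$$B^+=B\cup\{w_{ab}:a,b\in B\text{ are twins}\}\in K.$$

**Lemma 2.** *For twins $a,b$, there are good sets $B\subseteq B'$ such that $B$ contains everything strictly below $a$ or $b$, the set $B$ contains neither twin, and $B'$ contains exactly one.*

*Proof.* Put $B_x=(V\setminus\{v_z:z\ge x\})\cup\{s_z,e_z:z<x\}$, and use the following sets.

| Twins | $B$ | $B'$ |
|---|---|---|
| $s_x,v_x$ | $B_x$ | $B\cup\{v_x\}$ |
| $s_x,s_y$ | $V\cup B_x\cup B_y$ | $B\cup\{s_x,e_x\}$ |
| $e_x,v_x$ | $(V\setminus\{v_x\})\cup\{s_x\}$ | $B\cup\{e_x\}$ |

All six are down-sets. Closure is automatic except for $B$ in the last row, and no rule has both premises in that set. ∎

## 11. Proof of Theorem 2: The congruences of $K$

Call $X\in K$ *ready for* $a\in E$ if $a\notin X$ and $X$ contains everything strictly below $a$. In this case $X+a=\overline{X\cup\{a\}}$ belongs to $K$.

For every $a\in E$, we choose $A_a\in K$, ready for $a$, so that no rule has $a$ as one premise and a member of $A_a$ as the other.

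For a track $T$, put
$$M_T=\{v_z:z\notin T\}\cup\{s_z,e_z:z\in T\}.$$
Both $M_T$ and $V$ are down-sets, and neither contains both premises of any rule. So we can choose:

- $A_a=V\setminus{\uparrow}a$, if $a\in V$;
- $A_a=M_T\setminus{\uparrow}a$, if $a$ is $s_x$ or $e_x$ with $x\in T$;
- $A_a=B^+$, with $B$ from Lemma 2, if $a$ was added for a twin pair.

Then $A_a\cup\{a\}\in K$. Define $\gamma(a)=\operatorname{con}(A_a,A_a\cup\{a\})$.

**Lemma 3.**

1. *If $X\subseteq Y$ in $K$, then $\operatorname{con}(X,Y)=\bigvee\{\gamma(a):a\in Y\setminus X\}$.*
2. *If $X$ is ready for $a$ and $b\in(X+a)\setminus X$, then $\gamma(b)\le\gamma(a)$.*

*Proof.* For $a\in Y\setminus X$, the polynomial $Z\mapsto(Z\wedge(A_a\cup\{a\}))\vee A_a$ maps $X$ to $A_a$ and $Y$ to $A_a\cup\{a\}$. Thus $\gamma(a)\le\operatorname{con}(X,Y)$.

Next let $X$ be ready for $a$, and put $A=A_a\cap X$. By the choice of $A_a$, we have $A\cup\{a\}\in K$. Meet the pair $A_a$, $A_a\cup\{a\}$ with $A\cup\{a\}$, and then join with $X$. This gives
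$$X\equiv X+a\pmod{\gamma(a)}.$$
Now (2) follows from the first paragraph. For (1), pass from $X$ to $Y$ in finitely many such steps, each time adding a minimal missing element of $Y$. ∎

**Lemma 4.** *If $\operatorname{col}a\le\operatorname{col}b$, then $\gamma(a)\le\gamma(b)$.*

*Proof.* *Twins.* Let $a,b$ be twins, and take $B,B'$ from Lemma 2, say with $a\in B'$. The set $B^+\cup\{w_{ab}\}\in K$ is ready for $a$ and for $b$, and adding either yields the other. The same holds for $(B')^+$ and the pair $b,w_{ab}$. By Lemma 3(2),
$$\gamma(a)=\gamma(b)=\gamma(w_{ab}).\tag{1}$$

*Links.* Let $x,y$ be linked, with $j_x\le j_y$. Put
$$B=(V\setminus\{v_z:z\ge x\text{ or }z\ge y\})\cup\{s_x,s_y\}\cup\{s_z,e_z:z<x\text{ or }z<y\}.$$
Every omitted $v_z$ has $z\in W(x)\cap W(y)$, so $B$ is a down-set. The only elements that (R1) or (R2) could add are $e_x$ and $e_y$. Neither is added, since $v_x,v_y,e_x,e_y\notin B$ and $x,y$ is the only linked pair on the two tracks. So $B$ is good.

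The set $B^+$ is ready for $e_y$, and $e_x\in B^++e_y$ by (R2). Hence
$$\gamma(e_x)\le\gamma(e_y).\tag{2}$$

*Conclusion.* Each position on a main track is linked to its satellite, and distinct satellites with the same $j$ are linked. By (2), $\gamma(e_x)$ therefore depends only on $j=j_x$. Denote it by $\gamma_j$.

If $j<k$ in $J$, choose $g\in G$ above $k$. The satellites of the one-term tracks $(j,g)$ and $(k,g)$ are linked, so $\gamma_j\le\gamma_k$.

For $g\in G$, let $y$ be the satellite of the track $(g,g)$. If $g_x=g$, then (1) gives
$$\gamma_g=\gamma(e_y)=\gamma(v_y)=\gamma(s_y)=\gamma(s_x)=\gamma(v_x).$$
Using (1) once more for the added elements, we get $\gamma(a)=\gamma_{\operatorname{col}a}$ for all $a\in E$. ∎

Define $\varphi\colon S(J)\to\operatorname{Con_c}K$ by $\varphi(u)=\bigvee\{\gamma_j:j\le u\}$. By Lemma 4, it suffices to join over the finitely many generators of $u$, so $\varphi(u)$ is compact. The map $\varphi$ preserves finite joins.

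By the definition of $\gamma$, we have $\gamma_j\le\Theta_u$ iff $j\le u$. So $\varphi(u')\le\varphi(u)$ implies $\varphi(u')\le\Theta_u$, and then $u'\le u$. Thus $\varphi$ is one-to-one.

For $X\subseteq Y$ in $K$, put $\delta(X,Y)=\bigvee\operatorname{col}(Y\setminus X)$. Lemmas 3 and 4 give
$$\operatorname{con}(X,Y)=\varphi(\delta(X,Y)).\tag{3}$$
Hence $\varphi$ is onto, and so it is an isomorphism.

## 12. Proof of Theorem 2: The order $\operatorname{Princ}K$

By (3), the following lemma completes the proof.

**Lemma 5.** *The range of $\delta$ is $P$.*

*Proof.* Clearly, $\delta(X,X)=0$. If $T$ is the track chosen for $p\ne0$, then $\delta(M_T\setminus\{e_z:z\in T\},M_T)=p$.

Conversely, let $X\subseteq Y$ in $K$, and put $D=Y\setminus X$. Let $D_0$ consist of the elements of $D$ not of the form $e_x$, and put $h=\bigvee\operatorname{col}D_0$. An element of $D_0$ that involves $z$ has color $g_z$.

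Call a position $x$ *exposed* if $e_x\in D$ and $j_x\not\le h$. Then
$$\delta(X,Y)=h\vee\bigvee\{j_x:x\text{ is exposed}\}.$$
If no position is exposed, this belongs to $P$ by (A).

Let $x$ be exposed. The elements $s_x$ and $v_x$ have color $g_x\ge j_x$, so neither is in $D$. Since $s_x<e_x\in Y$, we get $s_x\in X$. Since $e_x\notin X$, rule (R1) gives $v_x\notin X$, and so $v_x\notin Y$. As $X$ and $Y$ are down-sets, it follows that

- (i) if $v_z\in D$, then $z\in W(x)$;
- (ii) if an element of $Y\setminus V$ involves $z$, then $x\in W(z)$.

So every position involved in $D$ is on the track of $x$ or on a track linked to that track.

*Case 1: some exposed $x$ is on a main track $T$.* Then $D$ involves only positions of $T$ and their satellites. Hence $h=\bigvee H$ for some $H\subseteq\{g_z:z\in T\}$. The set $U=\{z\in T:e_z\in D\}$ is a nonempty interval of $T$.

Suppose that a satellite $z'$ is exposed, where $z\in T$. By (ii), $x\in W(z')$, that is, $z\le x$. So $s_z\in X$, and also $s_{z'}\in X$. By (R2), each of $X$ and $Y$ contains $e_z$ iff it contains $e_{z'}$. Thus $z\in U$. Therefore
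$$\delta(X,Y)=\bigvee H\vee\bigvee_{z\in U}j_z,$$
which belongs to $P$ by (B).

*Case 2: all exposed positions are satellites.* By (ii), they are pairwise linked, so their values $j$ form a finite chain. Let $x'$ be exposed with $j_{x'}=j_x$ greatest. Then $\delta(X,Y)=j_x\vee h$.

An element of $D_0$ involving $x'$, or a satellite linked to $x'$, would have color $\ge j_x$. This is impossible, since $x'$ is exposed. So $D_0$ involves only positions on the main track of $x$, and $j_x\vee h\in P$ by (B). ∎

*Proof of Corollary 2.* Condition (A) is clear. In (B), use $n=1$ for a principal down-set, and $j_m=g_m$ for a join of elements of $G$. ∎

*Proof of Corollary 3.* Let $J$ be the order of join-irreducible elements of $S$. Then $S\cong S(J)$ and $J\subseteq P$. If (2) holds, apply Theorem 2 with $G=\{g\in J:g\vee P\subseteq P\}$.

Assume (1). By fact (c) and induction on $\operatorname{con}(x,y)$, any $x<y$ in $K$ are joined by a finite chain whose steps generate join-irreducible congruences. The congruences of any run of consecutive steps have a principal join. This gives (2). ∎

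## 13. Proof of Theorem 3: The orders $G$ and $J$

Necessity is Theorem 1. So let $C$ be a spine of $P$. If $P$ has a cofinal chain, Corollary 2 applies. This settles case (2), where $C$ is a chain.

Now assume (1), and that $P$ has no cofinal chain. Then the least size $\kappa$ of a cofinal subset of $P$ is uncountable. Let $\{p_\xi:\xi<\kappa\}$ be cofinal.

By the chain condition, $P$ is a lattice in which every element is a finite join of join-irreducible elements. Since $C$ is a spine, induction on $|H|$ gives
$$p=\bigvee_{h\in H}(p\wedge h)\qquad\text{for finite }H\subseteq C\text{ and }p\le\bigvee H.\tag{4}$$
In particular, a join-irreducible element below $\bigvee H$ is below a member of $H$.

**The order $G$.** For $\xi<\kappa$, we recursively choose $g_\xi\in C$ and a join-irreducible $r_\xi$, with $p_\xi,r_\xi\le g_\xi$, so that for all $\eta,\zeta$,
$$r_\eta\le g_\zeta\quad\text{implies}\quad g_\eta\le g_\zeta.\tag{5}$$

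Let $I$ be the ideal generated by $0$ and the $g_\eta$ with $\eta<\xi$. It has a cofinal subset of size less than $\kappa$, so $I\ne P$. Choose a join-irreducible $r_\xi\notin I$, and $c\in C$ above $p_\xi$ and $r_\xi$.

By the chain condition, $I\cap{\downarrow}c$ has a largest element. It is below $\bigvee H$ for some finite set $H$ of earlier elements $g_\eta$. Put $g_\xi=c\vee\bigvee H\in C$.

For $\zeta<\eta=\xi$, condition (5) is vacuous. Let $\eta<\xi$ and $r_\eta\le g_\xi$. By (4), $r_\eta\le c$ or $r_\eta\le\bigvee H$. The first alternative implies the second, because $r_\eta\in I$. So $r_\eta\le h$ for some $h\in H$, and by induction $g_\eta\le h\le g_\xi$. This completes the recursion.

The set $G=\{g_\xi:\xi<\kappa\}$ is cofinal in $P$.

**The order $J$.** Let $J$ consist of the nonzero $j\in P$ such that, for finite $H\subseteq G$, the inequality $j\le\bigvee H$ implies $j\le h$ for some $h\in H$. By (4), $J$ contains all join-irreducible elements. By (4) and (5), it contains $G$.

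For $p\in P$, put $\hat p=J\cap{\downarrow}p$. The map $p\mapsto\hat p$ is an order embedding. It takes finite meets to intersections, and joins of finite subsets of $G$ to unions. Let $\hat P$ be its range.

Let $\mathcal D$ be the lattice of sets generated by $\{\hat g:g\in G\}$. Every member of $\mathcal D$ is a finite intersection of finite unions of generators. Hence
$$\hat p\cap d\in\hat P\qquad(p\in P,\ d\in\mathcal D).\tag{6}$$

We claim that for $p\ne0$ there are $j_1,\dots,j_n\in J$ and $d_1,\dots,d_n\in\mathcal D$ such that
$$\hat p=\hat j_1\cup\dots\cup\hat j_n\qquad\text{and}\qquad\hat j_m=\hat p\cap d_m\ \text{ for all }m.$$

We use well-founded induction on $p$. If $p\in J$, take $n=1$, $j_1=p$, and $d_1=\hat g$, where $p\le g\in G$. Otherwise, there is a finite $H\subseteq G$ with $p\le\bigvee H$ and $p\wedge h<p$ for all $h\in H$. Then $\hat p=\bigcup_{h\in H}\widehat{p\wedge h}$. Apply the induction hypothesis to each nonzero $p\wedge h$, and intersect the resulting sets $d_m$ with $\hat h$. This proves the claim.

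It follows that $J\subseteq\hat P\subseteq S(J)$, and (A) holds. To verify (B), take one $g\in G$ above $p$ and use it for all $n$ terms. By (6),
$$\hat j_k\cup\dots\cup\hat j_l=\hat p\cap(d_k\cup\dots\cup d_l)\in\hat P,$$
and the union of this set with $\hat g$ is $\hat g$. By Theorem 2, $P$ is representable. ∎

## 14. Two examples

Both orders below have a spine and are not representable. The last step of each argument adapts an argument for finite lattices from [7].

**Example 1: an order with no infinite bounded chain.** Start with the finite subsets of $\omega_1$. For each three-element set $t$, add an element $p_t$ and atoms $a_{t,\alpha}$ for $\alpha\in t$, with
$$a_{t,\alpha}<p_t<t,\qquad a_{t,\alpha}<\{\alpha\}.$$
The element $p_t$ is the join of its three atoms, so the finite sets form a spine. No two of these atoms have a join, as the upper bounds $p_t$ and $\{\alpha,\beta\}$ show.

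Suppose that this order is $\operatorname{Princ}L$. Choose $c_\alpha\in C_o$ above $\{\alpha\}$ for each $\alpha<\omega_1$. By the $\Delta$-system lemma, there is a triple $t$ with $t\cap c_\alpha=\{\alpha\}$ for all $\alpha\in t$.

By (b), $p_t\le\bigvee_{\alpha\in t}c_\alpha$ in $\operatorname{Con}L$. By (c), $p_t$ is generated by a chain each of whose steps generates some $a_{t,\alpha}$. Two consecutive steps generate different atoms. The join of these two atoms is then principal, a contradiction.

**Example 2: a lattice with the descending chain condition.** Start with $C=\omega\times\omega_1$, ordered componentwise. For each $c=(n,\alpha)$ with $n,\alpha>0$, add atoms $a_c,b_c$ and an element $p_c$, with
$$a_c,b_c<p_c<c,\qquad a_c<(n,0),\qquad b_c<(0,\alpha).$$
This is a directed meet-semilattice with the descending chain condition, hence a lattice. A new atom below a join of two elements of $C$ is below one of them, and $p_c=a_c\vee b_c$. So $C$ is a spine.

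Suppose that this order is $\operatorname{Princ}L$. Since $C_o$ is cofinal, there is an $n$ such that $C_o$ contains $(n,\beta)$ for arbitrarily large $\beta$. There is also an $\alpha$ such that $C_o$ contains elements $(m,\beta)$ with $\beta\le\alpha$ and $m$ arbitrarily large. By (b), the congruences
$$\Phi=\bigcup_{\beta<\omega_1}(n,\beta),\qquad\Psi=\bigcup_{m<\omega}(m,\alpha)$$
have the unit congruence as their join.

Let $c=(n+1,\alpha+1)$ and $p_c=\operatorname{con}(x,y)$. The $p_c$-block of $x$ is not all of $L$. So there are $u$ inside this block and $w$ outside it such that $q=\operatorname{con}(u,w)$ is below $\Phi$ or below $\Psi$.

By (a), applied to $\{x,y,u,w\}$, the join $p_c\vee q$ in $\operatorname{Con}L$ is principal. It is strictly above $p_c$, so it is above $c$. But the atom $a_{(n+1,\alpha+2)}\le c$ is below neither $p_c$ nor $\Phi$, and the atom $b_{(n+2,\alpha+1)}\le c$ is below neither $p_c$ nor $\Psi$. This contradicts the distributivity of $\operatorname{Con}L$.

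## References

[1] G. Czédli, *The ordered set of principal congruences of a countable lattice*, Algebra Universalis 75 (2016); arXiv:1305.0965.

[2] G. Czédli, *Characterizing fully principal congruence representable distributive lattices*, arXiv:1706.03401.

[3] R. Freese, J. Ježek, and J. B. Nation, *Free Lattices*, American Mathematical Society, 1995.

[4] G. Grätzer, *The order of principal congruences of a bounded lattice*, Algebra Universalis 70 (2013), 95–105.

[5] G. Grätzer, *The order of principal congruences of a bounded lattice*, lecture, AMS Fall Southeastern Sectional Meeting, 2013; arXiv:1309.6712.

[6] G. Grätzer, *Characterizing representability by principal congruences for finite distributive lattices with a join-irreducible unit element*, arXiv:2104.14048.

[7] G. Grätzer and H. Lakser, *Some preliminary results on the set of principal congruences of a finite lattice*, arXiv:1705.05319.

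[8] G. Grätzer, H. Lakser, and F. Wehrung, *Congruence amalgamation of lattices*, Acta Sci. Math. (Szeged) 66 (2000).

[9] F. Wehrung, *From non-commutative diagrams to anti-elementary classes*, arXiv:1902.00355.
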